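\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fr}{Fr}

\title{De Jonqui\`eres counts via positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

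\begin{abstract}
Pacini and Testa showed that the inflection points of a general plane curve in characteristic~$3$, and the theta-hyperplanes of a general canonical curve in characteristic~$2$, occur with uniform multiplicity. We prove the corresponding statement for every de Jonqui\`eres problem and every prime. On a general curve in characteristic~$p$, a general linear series of degree~$d$ and dimension~$r$ contains finitely many divisors $m_1x_1+\cdots+m_{d-r}x_{d-r}$. The multiplicity of each is exactly the largest power of~$p$ dividing $m_1\cdots m_{d-r}$. For non-special series, we find all the curves on which this holds.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the way in which the solutions of a contact problem come together modulo a prime. Pacini and Testa~\cite{PT} studied two such problems, prompted by the tropical counts of~\cite{BL,JL}. They proved that each inflection point of a general plane curve has multiplicity~$3$ in characteristic~$3$ \cite[Theorem~2.8]{PT}, and that each theta-hyperplane of a general canonical curve of genus~$g$ has multiplicity~$2^{g-1}$ in characteristic~$2$ \cite[Theorem~3.11]{PT}. They suggested that the method should extend to the formula of de Jonqui\`eres, and asked what happens for composite orders of contact \cite[Sections~4.2 and~4.4]{PT}. We determine the multiplicities for all orders of contact, at all primes, for a general linear series on a general curve.

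As an example, take a general canonical curve of genus~$4$ in~$\PP^3$. Three kinds of plane sections are finite in number: those of the form $2x+2y+2z$, $3x+2y+z$ and $4x+y+z$. The classical counts are $120$, $324$ and~$60$. The first kind consists of the theta-hyperplanes, which form $15$ clusters of~$8$ in characteristic~$2$. The second kind has two special primes: we find $162$ clusters of~$2$ in characteristic~$2$, and $108$ clusters of~$3$ in characteristic~$3$. The third kind forms $15$ clusters of~$4$ in characteristic~$2$.

The general statement is Theorem~\ref{t:main}. Let~$C$ be a general curve of genus~$g$ in characteristic~$p$, and let~$\ell$ be a general~$g^r_d$ on~$C$, special or not. Let $\mu=(m_1,\ldots,m_n)$ be a partition of~$d$ into $n=d-r$ parts, and let~$q_i$ be the largest power of~$p$ dividing~$m_i$. Then \emph{the scheme of tuples $(x_1,\ldots,x_n)$ such that $\sum m_ix_i$ belongs to~$\ell$ is finite, it avoids the diagonals of~$C^n$, and each of its local rings is}
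\[
k[z_1,\ldots,z_n]/(z_1^{q_1},\ldots,z_n^{q_n}).
\]
Thus the number of distinct divisors is the de Jonqui\`eres number divided by $q_1\cdots q_n$. The theorem on theta-hyperplanes is the case $\ell=|K_C|$, $\mu=(2,\ldots,2)$, $p=2$. Table~\ref{t:num} lists some values. For non-special series we treat every curve, and give a necessary and sufficient condition for the conclusion to hold (Theorem~\ref{t:nonspecial}). Smooth plane curves are not general in moduli, and we cover them in Proposition~\ref{p:plane}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$(g,r,d)$ & $\mu$ & Classical count & $p=2$ & $p=3$\\
\hline
$(4,3,6)$ & $(2,2,2)$ & $120$ & $15$ & $120$\\
$(4,3,6)$ & $(3,2,1)$ & $324$ & $162$ & $108$\\
$(4,3,6)$ & $(4,1,1)$ & $60$ & $15$ & $60$\\
\hline
$(6,2,6)$ & $(2,2,1,1)$ & $156$ & $39$ & $156$\\
$(6,2,6)$ & $(3,1,1,1)$ & $48$ & $48$ & $16$\\
\hline
$(8,3,9)$ & $(2,2,2,1,1,1)$ & $2144$ & $268$ & $2144$\\
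\hline
\end{tabular}
\vspace{5pt}
\caption{Numbers of distinct divisors of type~$\mu$}
\label{t:num}
\end{table}

The formula of de Jonqui\`eres holds as a virtual count in every characteristic, by work of Mattuck~\cite{Mat} and Vainsencher~\cite{Vai}. Its enumerative validity on general curves was studied in characteristic zero by Ungureanu~\cite{Ung} and Farkas~\cite{Far}. In positive characteristic, the case $\mu=(r+1,1,\ldots,1)$ belongs to the theory of Weierstrass points, for which see~\cite{Nee,SV86}; we claim no priority for that case. Schildkraut and Zhao~\cite{SZ} carried out the proposal of~\cite{PT} for Steiner's conic problem. Grushevsky, Holmes and M\"oller~\cite{GHM} describe the strata of holomorphic differentials for $p>2g-2$, where all the~$q_i$ equal~$1$, and give examples in small characteristic.

Here is an outline of the argument. The map $x\mapsto m_ix$ factors through a power of Frobenius, so every multiplicity is a multiple of $q_1\cdots q_n$. This is the inseparability observed in~\cite{PT}. The difficulty is to show that nothing more happens. Generic smoothness is not available, and for special series we do not know that the incidence correspondence is irreducible, so one good example does not suffice.

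We translate the problem into linear algebra. A point~$x$ of~$C$ gives a vector~$\delta_x$ in $H^1(C,\cO_C)$, on which Frobenius~$F$ acts. The multiplicity is minimal if the vectors $F^{a_i}\delta_{x_i}$ are independent, where $q_i=p^{a_i}$. We prove that they are independent for \emph{arbitrary} exponents~$a_i$, even when the divisor is allowed further points at fixed general positions. This stronger statement can be proved by induction. For the canonical series we add one node at a time, and move one branch of the node until a simple zero of the differential reaches the other branch. For the remaining special series we attach canonical curves. Each of these absorbs at least~$r$ of the points~$x_i$, so no point is left to fall into a node.

The final section contains consequences for reduction from characteristic zero, and a partial result for problems with infinitely many solutions.

\section{Contact schemes}

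We work over an algebraically closed field~$k$ of characteristic $p>0$. Curves are projective and connected, and smooth unless we say otherwise. A property of a \emph{general} object is one that holds on a dense open subset of the relevant irreducible parameter space.

\subsection{Reminders on the formula of de Jonqui\`eres}

Let~$C$ be a curve of genus~$g$, and let $\ell=(L,V)$ be a linear series on~$C$ of degree~$d$ and dimension~$r$, with $d>r\ge1$. The effective divisors of degree~$d$ form a smooth variety~$C_d$ of dimension~$d$, which contains $|\ell|\cong\PP^r$ as a closed subscheme. Let $\mu=(m_1,\ldots,m_n)$ be a tuple of positive integers with sum~$d$, and set
\[
\phi_\mu\colon C^n\longrightarrow C_d,\qquad (x_1,\ldots,x_n)\longmapsto \sum m_ix_i.
\]

\begin{Def}
The \emph{contact scheme} of type~$\mu$ is $D_\mu(\ell)=\phi_\mu^{-1}(|\ell|)$.
\end{Def}

The scheme $D_\mu(\ell)$ is locally defined in~$C^n$ by $d-r$ equations. Suppose that $n=d-r$ and that $D_\mu(\ell)$ is finite. The formula of de Jonqui\`eres states that its length is the coefficient of $t_1\cdots t_n$ in
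\[
\Bigl(1+\sum m_i^2t_i\Bigr)^g\Bigl(1+\sum m_it_i\Bigr)^{d-r-g};
\]
see \cite[Chapter~VIII, \S5]{ACGH}, and~\cite{Mat,Vai} for arbitrary characteristic. We write $N(g,\mu)$ for this coefficient divided by the order of the stabilizer of~$\mu$ in the symmetric group. This is the classical count of divisors, with no ordering of the points.

Throughout, $q_i=p^{a_i}$ is the largest power of~$p$ dividing~$m_i$, and $q(\mu)=q_1\cdots q_n$.

\begin{Def}
Let $n=d-r$. The series~$\ell$ is \emph{uniform for~$\mu$} if $D_\mu(\ell)$ is finite, and each of its points has distinct coordinates and length~$q(\mu)$.
\end{Def}

If~$\ell$ is uniform for~$\mu$, then it contains exactly $N(g,\mu)/q(\mu)$ divisors of type~$\mu$.

\subsection{Local computations}

For a power~$q$ of~$p$, let $\Fr\colon C\to C^{(q)}$ be the relative Frobenius morphism of degree~$q$. The product
\[
\Phi\colon C^n\longrightarrow C^{(q_1)}\times\cdots\times C^{(q_n)}
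\]
is bijective, finite and flat of degree~$q(\mu)$. The next lemma extends the inseparability found in \cite[Lemmas~2.5 and~3.1]{PT}. It holds for every~$C$, $\ell$ and~$n$.

\begin{Lem}\label{l:descent}
There is a morphism $\psi\colon\prod C^{(q_i)}\to C_d$ with $\phi_\mu=\psi\circ\Phi$. Set $D'_\mu(\ell)=\psi^{-1}(|\ell|)$. The length of an isolated point~$x$ of $D_\mu(\ell)$ is $q(\mu)$ times the length of $D'_\mu(\ell)$ at~$\Phi(x)$.
\end{Lem}

\begin{proof}
The graph of~$\Fr$ in $C\times C^{(q)}$ is a family of divisors of degree~$q$ on~$C$, parametrized by~$C^{(q)}$. Its local equation is $z^q-w$, for suitable local parameters~$z$ and~$w$. Its pull-back to $C\times C$ is~$q$ times the diagonal, since $z^q-y^q=(z-y)^q$. Take this family for $q=q_i$, multiply it by $m_i/q_i$, and sum over~$i$. This defines~$\psi$. The statement on lengths follows because~$\Phi$ is bijective and flat of degree~$q(\mu)$.
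\end{proof}

Let~$x$ be a point of $D_\mu(\ell)$ with distinct coordinates, let $s\in V$ have divisor $D=\sum m_ix_i$, and let~$z_i$ be a local parameter at~$x_i$. We say that a function $f\in H^0(C,\cO_C(D))$ is \emph{pure} if its principal part at each~$x_i$ is a scalar multiple of~$z_i^{-q_i}$. This does not depend on the parameters, because~$q_i$ is a power of~$p$.

\begin{Lem}\label{l:tangent}
The tangent space of $D'_\mu(\ell)$ at~$\Phi(x)$ is the space of pure functions in $s^{-1}V$, modulo constants. It vanishes if and only if~$x$ is an isolated point of length~$q(\mu)$, and in that case the local ring of $D_\mu(\ell)$ at~$x$ is $k[z_1,\ldots,z_n]/(z_1^{q_1},\ldots,z_n^{q_n})$.
\end{Lem}

\begin{proof}
The tangent space of~$C_d$ at~$D$ is the space $H^0(\cO_D(D))$ of principal parts bounded by~$D$. The deformation with local equation $u+\epsilon u'$ corresponds to the principal part of~$u'/u$. So the tangent space of~$|\ell|$ consists of the principal parts of the functions in~$s^{-1}V$. The identity
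\[
(z_i^{q_i}-\epsilon)^{m_i/q_i}=z_i^{m_i}\Bigl(1-\epsilon\,\frac{m_i}{q_i}\,z_i^{-q_i}\Bigr),\qquad \epsilon^2=0,
\]
shows that~$d\psi$ sends the $i$-th coordinate vector to a non-zero multiple of~$z_i^{-q_i}$. Hence~$d\psi$ is injective and the first statement follows. The tangent space vanishes exactly when~$\Phi(x)$ is a reduced isolated point of $D'_\mu(\ell)$. Then $D_\mu(\ell)$ is locally the fibre of~$\Phi$ through~$x$.
\end{proof}

Let~$F$ be the $p$-linear action of the absolute Frobenius on $H^1(C,\cO_C)$. For $y\in C$ with local parameter~$z$, let $\delta_y\in H^1(C,\cO_C)$ be the class of the principal part~$z^{-1}$. It is well defined up to a non-zero scalar, and $F^a\delta_y$ is the class of~$z^{-p^a}$. Under Serre duality, $\delta_y$ is evaluation of differentials at~$y$. In particular, any infinite set of vectors~$\delta_y$ spans $H^1(C,\cO_C)$.

A collection of principal parts comes from a function if and only if its class in $H^1(C,\cO_C)$ vanishes. We obtain:
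\begin{equation}\label{e:relations}
\{\text{pure functions}\}/k\;\cong\;\{\text{linear relations among }F^{a_1}\delta_{x_1},\ldots,F^{a_n}\delta_{x_n}\}.
\end{equation}

Recall that~$C$ is \emph{ordinary} if~$F$ is bijective. A general curve is ordinary~\cite{Miller}.

\subsection{Non-special series and plane curves}

In two situations the incidence correspondence is irreducible, and we can conclude at once.

\begin{Thm}\label{t:nonspecial}
Let~$C$ be any curve of genus~$g$, let $d\ge g+r$, and let~$\mu$ have $n=d-r$ parts. Let~$\ell$ be a general non-special~$g^r_d$ on~$C$. Then $D_\mu(\ell)$ is finite and its points have distinct coordinates. If
\begin{equation}\label{e:rank}
\rk F^a+\#\{i : p^a\nmid m_i\}\ge g\qquad\text{for all } a\ge1,
\end{equation}
then~$\ell$ is uniform for~$\mu$. Otherwise every point of $D_\mu(\ell)$ has length greater than~$q(\mu)$. In particular, $\ell$ is uniform for~$\mu$ whenever~$C$ is ordinary.
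\end{Thm}

\begin{proof}
The non-special series form an irreducible variety~$G$ of dimension $g+(r+1)(d-g-r)$. Let~$I$ be the set of pairs $(x,\ell)\in C^n\times G$ with $x\in D_\mu(\ell)$. It lies over the open subset of~$C^n$ where $D=\sum m_ix_i$ is non-special. Its fibre over~$x$ is the Grassmannian of $r$-dimensional subspaces of $H^0(\cO_C(D))/k$, a space of dimension $d-g$. So~$I$ is irreducible, of dimension $n+r(d-g-r)=\dim G$. A proper closed subset of~$I$ does not dominate~$G$. Therefore $D_\mu(\ell)$ is finite for general~$\ell$, and it suffices to examine a general point of~$I$. Such a point has distinct coordinates.

Let~$\sigma$ be the dimension of the span of the vectors $F^{a_i}\delta_{x_i}$, for general~$x$. By~\eqref{e:relations}, the pure functions form a subspace of dimension $n-\sigma$ in $H^0(\cO_C(D))/k$. Our $r$-dimensional subspaces have codimension $n-g$. So a general one meets it trivially if $\sigma=g$, and none does if $\sigma<g$. By Lemma~\ref{l:tangent}, it remains to show that $\sigma=g$ is equivalent to~\eqref{e:rank}.

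The vectors with $a_i\ge a$ lie in $\im F^a$, so~\eqref{e:rank} is necessary. Conversely, order the parts so that $a_1\ge\cdots\ge a_n$, and choose $x_1,\ldots,x_n$ in turn. The first $i-1$ vectors lie in $\im F^{a_i}$, which is spanned by the vectors $F^{a_i}\delta_y$. So a general~$x_i$ enlarges the span, unless the span already equals $\im F^{a_i}$. If every step enlarges it, then $\sigma=n\ge g$. Otherwise let~$i$ be the last step that does not. Then
\[
\sigma=\rk F^{a_i}+n-i\ge\rk F^{a_i}+\#\{j : a_j<a_i\}\ge g. \qedhere
\]
\end{proof}

\begin{Exa}
Take $g=1$, $\mu=(p)$ and $r=p-1$. Then $D_\mu(\ell)$ is a translate of the $p$-torsion subgroup scheme. Its points have length~$p$ on an ordinary curve and~$p^2$ on a supersingular one, where~\eqref{e:rank} fails.
\end{Exa}

The case $p=3$, $\mu=(3,1,\ldots,1)$ of the next statement is \cite[Theorem~2.8]{PT}.

\begin{Prop}\label{p:plane}
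The series cut by lines on a general plane curve of degree $d\ge3$ is uniform for every~$\mu$ with $d-2$ parts.
\end{Prop}

\begin{proof}
Up to order, $\mu$ is $(3,1,\ldots,1)$ or $(2,2,1,\ldots,1)$. Consider the triples $(C,\Lambda,x)$, where~$\Lambda$ is a line cutting the divisor $\sum m_ix_i$ on a plane curve~$C$ of degree~$d$. They form an irreducible variety of dimension $2+(d-2)+\binom{d+1}{2}$, which is the dimension of the space of plane curves. As before, it suffices to examine a general triple.

Choose affine coordinates $(z,y)$ in which~$\Lambda$ is $y=0$ and $x_i=(c_i,0)$. The equation of~$C$ is $f(z)+yG(z,y)$, where $f=\prod(z-c_i)^{m_i}$ and $G(z,0)$ is a general polynomial of degree $d-1$. Modulo constants, the functions in~$s^{-1}V$ are the $\lambda(z)/y$ with $\deg\lambda\le1$. If $m_i\ge2$, then $z-c_i$ is a local parameter at~$x_i$. Since $1/y=-G/f$ on~$C$, the principal part of~$\lambda/y$ at~$x_i$ is that of $\lambda u_i\,(z-c_i)^{-m_i}$, where the~$u_i$ are general units modulo $(z-c_i)^{m_i}$.

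Suppose that~$\lambda/y$ is pure. If $q(\mu)=1$, then~$\lambda$ has two zeros counted with multiplicity, so $\lambda=0$. If $m_1=p=3$, then $\lambda\equiv c/u_1$ modulo $(z-c_1)^3$ for a constant~$c$, which forces $\lambda=0$ for general~$u_1$. If $m_1=m_2=p=2$, then $(\lambda u_i)'(c_i)=0$ for $i=1,2$, and these two conditions on~$\lambda$ are independent for general $u_1,u_2$. Lemma~\ref{l:tangent} concludes the proof.
\end{proof}

\section{Canonical curves}

\subsection{Independent zeros}

Let~$X$ be a nodal curve over an algebraically closed field of characteristic~$p$. Evaluation of sections of~$\omega_X$ at a point $x\in X$, possibly a node, defines a vector $\delta_x\in H^1(X,\cO_X)$ up to a non-zero scalar. At a smooth point it is the class of a simple pole, as before.

Fix an integer $b\ge0$. It only serves to keep the number of conditions finite, and in the end we take $b=d$.

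\begin{Def}
A tuple $(x_1,\ldots,x_n)$ of points of~$X$ is \emph{Frobenius-independent} if the vectors $F^{e_1}\delta_{x_1},\ldots,F^{e_n}\delta_{x_n}$ are linearly independent for all choices of $e_1,\ldots,e_n\in\{0,\ldots,b\}$.
\end{Def}

We use four elementary facts.
\begin{enumerate}
\item[(F1)] In a family $\pi\colon\cX\to B$ of nodal curves, the Frobenius-independent tuples form an open subset of the fibre power~$\cX^n$. Indeed, $R^1\pi_*\cO_\cX$ is a vector bundle, and its formation and that of~$F$ and~$\delta$ commute with base change.
\item[(F2)] Let~$X$ be smooth and ordinary of genus~$g$, and let $n<g$. If $(x_1,\ldots,x_n)$ is Frobenius-independent, then so is $(x_1,\ldots,x_n,y)$ for all but finitely many~$y$. Indeed, the preimage of a proper subspace under~$F^e$ is a proper subspace, so it contains~$\delta_y$ for only finitely many~$y$.
\item[(F3)] Let~$X$ be obtained from a smooth curve~$Y$ by identifying two points. The surjection $H^1(X,\cO_X)\to H^1(Y,\cO_Y)$ commutes with~$F$, and sends~$\delta_x$ to~$\delta_x$ for a smooth point~$x$. Its kernel is the line spanned by the vector of the node, and~$F$ is bijective on this line. So a tuple of smooth points that is Frobenius-independent on~$Y$ is Frobenius-independent on~$X$, and remains so when we append the node.
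\item[(F4)] Let $X=Y\cup Z$ be the union of two smooth curves meeting at one node. Then $H^1(X,\cO_X)=H^1(Y,\cO_Y)\oplus H^1(Z,\cO_Z)$, compatibly with~$F$ and~$\delta$. So Frobenius-independent tuples on~$Y$ and on~$Z$, away from the node, together form a Frobenius-independent tuple on~$X$.
\end{enumerate}

The following is the property that we carry through the induction.

\begin{Def}\label{d:indep}
Let~$X$ be an integral nodal curve, $R$ a finite set of smooth points, and~$L$ a line bundle with $h^0(L)>0$. Set $n=\deg L-h^0(L)+1$. The triple $(X,R,L)$ has \emph{independent zeros} if every non-zero section of~$L$ vanishes at~$n$ or more distinct points outside~$R$, and these points are Frobenius-independent whenever there are exactly~$n$ of them.
\end{Def}

The property is preserved when we remove points from~$R$. We may therefore assume $\nu=\#R\ge1$, and we view $(X,R)$ as a pointed curve. Recall that $\cM_{g,\nu}$ is irreducible in every characteristic~\cite{DM}.

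\begin{Lem}\label{l:uniform}
Let~$C$ be smooth and suppose that $(C,R,L)$ has independent zeros, with $h^0(L)=r+1$ and $\deg L=d\le b$. Then the complete series~$|L|$ is uniform for every~$\mu$ with $d-r$ parts.
\end{Lem}

\begin{proof}
Let $x\in D_\mu(|L|)$. The divisor $\sum m_ix_i$ has at most $d-r$ points. So the~$x_i$ are distinct, lie outside~$R$, and are Frobenius-independent. Now apply~\eqref{e:relations} and Lemma~\ref{l:tangent}.
\end{proof}

\begin{Lem}\label{l:open}
Let $\pi\colon\cX\to B$ be a family of pointed integral nodal curves over a reduced scheme of finite type over~$k$. Let~$\cL$ be a line bundle whose degree and~$h^0$ are constant on the fibres. The points of~$B$ whose geometric fibre has independent zeros form an open set.
\end{Lem}

\begin{proof}
By Grauert's theorem, the sections up to scalars form a projective bundle $\PP\to B$. The universal zero scheme $\cZ\to\PP$ is finite and flat, because the fibres of~$\pi$ are integral. Let $\Omega_t\subset\PP\times_B\cX^t$ be the set of pairs $(s,x)$ such that every zero of~$s$ lies in $\{x_1,\ldots,x_t\}\cup R$. Its complement is the image of an open subset of $\cZ\times_B\cX^t$ under a flat map, so~$\Omega_t$ is closed. The property fails exactly on the images in~$B$ of~$\Omega_{n-1}$ (empty if $n=0$) and of the locus in~$\Omega_n$ where~$x$ is not Frobenius-independent. Both images are closed, by~(F1) and properness.
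\end{proof}

\subsection{Adding a node}

The next lemma is the heart of the proof. It deals with the differentials on a nodal curve that have a pole at the node.

\begin{Lem}\label{l:poles}
Let $\gamma\ge1$. Assume that $(Y,R,\omega_Y)$ has independent zeros for a general pointed curve $(Y,R)$ of genus~$\gamma$, with any number of marked points. Then $(Y,R,\omega_Y(P+Q))$ has independent zeros for general $(Y,R,P,Q)$ of genus~$\gamma$.
\end{Lem}

\begin{proof}
The integer~$n$ of Definition~\ref{d:indep} is $\gamma-1$ for~$\omega_Y$ and~$\gamma$ for $\omega_Y(P+Q)$. By Lemma~\ref{l:open}, it suffices to find one example. Fix a general $(Y,R)$, so that~$Y$ is ordinary and $(Y,R,\omega_Y)$ has independent zeros. By assumption, the following holds for all but finitely many $Q\in Y$.
\begin{enumerate}
\item[(i)] Every effective canonical divisor has at least $\gamma-1$ points outside $R\cup\{Q\}$.
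\end{enumerate}
Call an effective canonical divisor \emph{minimal} if it has exactly $\gamma-1$ points outside~$R$. There are finitely many minimal divisors. Otherwise infinitely many would have the same multiplicities, giving a complete curve in~$Y^{\gamma-1}$. Some coordinate on this curve would take the value~$Q$, against~(i). By~(F2), the following also holds for all but finitely many~$Q$.
\begin{enumerate}
\item[(ii)] If $y_1,\ldots,y_{\gamma-1}$ are the points outside~$R$ of a minimal divisor, then $(y_1,\ldots,y_{\gamma-1},Q)$ is Frobenius-independent.
\end{enumerate}
Fix $Q\notin R$ satisfying (i) and~(ii). Every point~$y$ is a base point of $|K_Y+y|$. This gives the following, for every $P\in Y$, including $P=Q$.
\begin{enumerate}
\item[(iii)] If a divisor $D\in|K_Y+P+Q|$ contains~$P$ or~$Q$, then $D-P-Q$ is an effective canonical divisor.
\end{enumerate}

Suppose that $(Y,R,\omega_Y(P+Q))$ fails to have independent zeros for infinitely many~$P$. There are finitely many possible multiplicities, so we find an integer $t\le\gamma$, positive integers $m_1,\ldots,m_t$, an effective divisor~$E$ supported on~$R$, and an irreducible complete curve $T\subset Y^t\times Y$ with the following properties. The last coordinate~$P$ is non-constant on~$T$. At every point $(x,P)$ of~$T$,
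\[
D:=\sum_{i=1}^t m_ix_i+E\sim K_Y+P+Q,
\]
and, if $t=\gamma$, the tuple~$x$ is not Frobenius-independent. These conditions hold on all of~$T$ because they are closed. Note that a non-constant coordinate on~$T$ takes every value in~$Y$. We reach a contradiction in each of three cases.

\smallskip
\emph{Case 1: $t<\gamma$.} The class of~$D$ varies along~$T$, since $\gamma\ge1$. So some~$x_j$ is non-constant, and there is a point of~$T$ where $x_j=Q$. There $D-P-Q$ is an effective canonical divisor by~(iii). It has at most $t-1\le\gamma-2$ points outside $R\cup\{Q\}$, against~(i).

\smallskip
\emph{Case 2: $t=\gamma$ and some~$m_i$ equals~$1$.} Say $m_\gamma=1$, and put $D'=D-x_\gamma=\sum_{i<\gamma}m_ix_i+E$.

Suppose first that~$x_\gamma$ is constant on~$T$. Choose a point of~$T$ where $P=x_\gamma$. By~(iii), $D'-Q$ is an effective canonical divisor. As $Q\notin R$, one of $x_1,\ldots,x_{\gamma-1}$ equals~$Q$. So $D'-Q$ has at most $\gamma-2$ points outside $R\cup\{Q\}$, against~(i).

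Hence~$x_\gamma$ is non-constant, and we can choose a point of~$T$ where $x_\gamma=Q$. By~(iii), $D'-P$ is an effective canonical divisor. Its support lies in $\{x_1,\ldots,x_{\gamma-1}\}\cup R$. By~(i) it is minimal, and its points outside~$R$ are exactly $x_1,\ldots,x_{\gamma-1}$. By~(ii), the tuple~$x$ is Frobenius-independent, a contradiction.

\smallskip
\emph{Case 3: $t=\gamma$ and all $m_i\ge2$.} Since $\deg D=2\gamma$, all the~$m_i$ equal~$2$ and $E=0$. Consider the curve
\[
\Sigma=\{(P,M)\in Y\times\Pic^\gamma(Y) : M^{2}\cong\omega_Y(P+Q)\}.
\]
It is the pull-back of the squaring map along an Abel--Jacobi embedding of~$Y$. The squaring map is a purely inseparable map followed by a connected \'etale cover. A connected \'etale cover of the Jacobian stays connected over the curve \cite[Proposition~9.1]{Milne}. So~$\Sigma$ is homeomorphic to a smooth connected curve, and is irreducible. The map $T\to\Sigma$ given by $(x,P)\mapsto(P,\cO_Y(\sum x_i))$ is non-constant, hence surjective.

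There is an effective divisor~$\Theta$ on~$Y$ with $2\Theta\sim K_Y$. For $p\ne2$, take an odd theta-characteristic~\cite{Mum}. For $p=2$ we argue as in~\cite{SV87}. The ordinary curve~$Y$ has a non-trivial $2$-torsion line bundle, which gives a non-square function~$f$ with even divisor. Then $df/f$ is a non-zero regular differential with even divisor.

By~(i), the double of any divisor in~$|\Theta|$ is minimal. So $h^0(\Theta)=1$, and $\Theta=y_1+\cdots+y_{\gamma-1}$ consists of distinct points outside $R\cup\{Q\}$. Riemann--Roch gives $h^0(\Theta+Q)=1+h^0(\Theta-Q)=1$. Choose a point of~$T$ above $(Q,\cO_Y(\Theta+Q))\in\Sigma$. There $\sum x_i=\Theta+Q$, so~$x$ is Frobenius-independent by~(ii). This is the final contradiction.
\end{proof}

\begin{Thm}\label{t:canonical}
For a general pointed curve $(C,R)$ of genus $g\ge1$, with any number of marked points, the triple $(C,R,\omega_C)$ has independent zeros.
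\end{Thm}

\begin{proof}
We use induction on~$g$. For $g=1$ we have $n=0$ and there is nothing to prove. Let $g=\gamma+1\ge2$ and take a general $(Y,R,P,Q)$ of genus~$\gamma$. By induction and Lemma~\ref{l:poles}, both $(Y,R\cup\{P,Q\},\omega_Y)$ and $(Y,R,\omega_Y(P+Q))$ have independent zeros. Let~$X$ be obtained from~$Y$ by identifying~$P$ and~$Q$. The sections of~$\omega_X$ are those of $\omega_Y(P+Q)$. We claim that $(X,R,\omega_X)$ has independent zeros; here $n=\gamma$.

Let~$s$ be a non-zero section of~$\omega_X$. If~$s$ does not vanish at the node, then its zeros on~$X$ are its zeros as a section of $\omega_Y(P+Q)$. At least~$\gamma$ of them lie outside~$R$. If exactly~$\gamma$ do, they are Frobenius-independent on~$Y$, and so on~$X$ by~(F3).

If~$s$ vanishes at the node, then it is a regular differential on~$Y$. It has at least $\gamma-1$ zeros outside $R\cup\{P,Q\}$, and the node is one further zero on~$X$. If the total is exactly~$\gamma$, then~(F3) again gives Frobenius-independence.

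This proves the claim. The theorem follows from Lemma~\ref{l:open}, applied to a versal deformation of $(X,R)$.
\end{proof}

By Lemma~\ref{l:uniform}, this already extends \cite[Theorem~3.11]{PT} to all primes and all partitions of $2g-2$ into $g-1$ parts.

\section{Special linear series}

\subsection{Reminders on Brill--Noether theory}

Set
\[
h=g-d+r,\qquad \rho=g-(r+1)h.
\]
Let $W^r_d(C)$ be the locus of line bundles of degree~$d$ on~$C$ with $h^0\ge r+1$, and let $\cW^r_d$ be the universal such locus over the moduli space of curves.

\begin{Thm}[Brill--Noether]\label{t:BN}
Let $g,r\ge1$, $h\ge0$ and $\rho\ge0$. For a general curve~$C$ of genus~$g$, the locus $W^r_d(C)$ has dimension~$\rho$. Exactly one irreducible component of~$\cW^r_d$ dominates the moduli space of curves.
\end{Thm}

For $h=0$ this is clear. In characteristic zero it is due to Griffiths--Harris, Gieseker, Fulton--Lazarsfeld and Eisenbud--Harris \cite{GH,Gie,FL,EH87}. For the dimension in positive characteristic see~\cite{Oss}. The uniqueness in positive characteristic is a case of \cite[Theorem~1.2(5$'$) and Remark~1]{LLV}, applied to covers of~$\PP^1$ of a degree $\kappa>2g$ prime to~$p$. For such~$\kappa$ the space of covers is irreducible and dominates the moduli space of curves, and $W^r_d$ is the splitting locus of type $\cO(-2)^{h}\oplus\cO(-1)^{\kappa-h-r-1}\oplus\cO^{r+1}$. See also \cite[Theorem~2.2]{Vogt} and the discussion after it.

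The uniqueness persists over~$\cM_{g,\nu}$, since marking points has irreducible fibres. A \emph{general triple} $(C,R,L)$ of type $(g,r,d)$ means a general point of the dominating component.

\subsection{Attaching a canonical curve}

We pass from $(g-r-1,r,d-r)$ to $(g,r,d)$. This step preserves~$\rho$ and raises~$h$ by one; it goes back to Sernesi~\cite{Ser}, who realizes it by a different degeneration. The smoothing argument in Step~2 below is a simple case of the regeneration technique of Eisenbud and Harris~\cite{EH86}. We include it to show that it works in any characteristic.

\begin{Prop}\label{p:glue}
Let $g,r\ge1$, $h\ge0$ and $\rho\ge0$. A general triple $(C,R,L)$ of type $(g,r,d)$, with any number of marked points, satisfies $h^0(L)=r+1$ and has independent zeros.
\end{Prop}

\begin{proof}
We use induction on~$h$. Let $h=0$, so that~$L$ is a general line bundle of degree $g+r$, and $n=g$. The curve~$C$ is ordinary. By~(F1) and~(F2), the tuples that are not Frobenius-independent form a proper closed subset of~$C^g$. Consider the divisors $\sum_{i=1}^tm_ix_i+E$ of degree~$d$, with~$E$ effective and supported on~$R$, such that either $t<g$, or $t=g$ and~$x$ is not Frobenius-independent. They form finitely many families of dimension less than~$g$. So none of them belongs to~$|L|$.

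Now let $h\ge1$, so that $g\ge r+1$. If $g=r+1$, then $h=1$ and $L=\omega_C$, and we use Theorem~\ref{t:canonical}. Assume that $g>r+1$.

\smallskip
\emph{Step 1: the special curve.} Let $(Y,\{P\},M)$ be a general triple of type $(g-r-1,r,d-r)$. By induction, $h^0(M)=r+1$ and the triple has independent zeros, with $n=d-2r$. Also $\dim W^r_{d-r}(Y)=\rho$. Let $(Z,R\cup\{P\})$ be a general pointed curve of genus $r+1$. By Theorem~\ref{t:canonical}, $(Z,R\cup\{P\},\omega_Z)$ has independent zeros, with $n=r$. Let $X=Y\cup Z$ be glued at~$P$.

A section of~$M$ vanishing to order $r+1$ at~$P$ would have at most $d-2r-1$ other zeros. A section of~$\omega_Z$ vanishing to order $r+1$ at~$P$ would have at most $r-1$ other zeros. Hence
\begin{equation}\label{e:vanish}
H^0\bigl(Y,M(-(r+1)P)\bigr)=0,\qquad H^0\bigl(Z,\omega_Z(-(r+1)P)\bigr)=0.
\end{equation}
So the sections of each bundle vanish at~$P$ to the orders $0,1,\ldots,r$. For $0\le i\le r$, let~$L_i$ be the line bundle of degree~$d$ on~$X$ with
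\[
L_i|_Y=M(-iP),\qquad L_i|_Z=\omega_Z(-(r-i)P).
\]
Neither restriction has a base point at~$P$. Therefore $h^0(L_i)=(r+1-i)+(i+1)-1=r+1$, and~$L_i$ has a section~$s_i$ that does not vanish at~$P$.

\smallskip
\emph{Step 2: smoothing.} Let $\cX\to B$ be a versal deformation of the stable pointed curve $(X,R)$, with central point~$0$. We take~$B$ irreducible and \'etale over~$\overline{\cM}_{g,\nu}$; the total space~$\cX$ is smooth. After passing to an \'etale neighbourhood of~$0$, the singular fibres lie over a principal divisor~$\Delta$, whose preimage is a sum $\cY+\cZ$ of two Cartier divisors extending~$Y$ and~$Z$. The bundle $\cO(\cY)$ restricts to $\cO(-P)$ on~$Y$ and to $\cO(P)$ on~$Z$.

Let~$\cP$ be an \'etale neighbourhood of~$L_0$ in the relative Picard space, carrying a universal line bundle~$\cL_0$. It is smooth over~$B$ of relative dimension~$g$. Put $\cL_i=\cL_0(i\cY)$, which extends~$L_i$. Let~$\cT$ be the scheme of tuples $(y,\sigma_0,\ldots,\sigma_r)$, where $y\in\cP$ and~$\sigma_i$ is a section of~$\cL_i$ on the fibre over~$y$. It contains the point $t_0=(L_0,s_0,\ldots,s_r)$.

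Locally on~$\cP$, the cohomology of~$\cL_i$ is computed by a map of vector bundles whose ranks differ by $d-g+1=r+1-h$. So every component of~$\cT$ has dimension at least
\[
\dim B+g+(r+1)(r+1-h)=\dim B+\rho+(r+1)^2.
\]

The inclusions $\cL_i\cong\cL_0(-i\cZ)\subset\cL_0$ turn the~$\sigma_i$ into sections of~$\cL_0$. At~$t_0$ their restrictions to~$Y$ vanish at~$P$ to the orders $0,\ldots,r$, so they are linearly independent. Shrink~$\cT$ around~$t_0$ so that these sections stay independent, $h^0(\cL_i)\le r+1$ for all~$i$, and no~$\sigma_i$ vanishes at~$P$ over $0\in B$. In particular, $h^0(\cL_0)=r+1$ at every point of~$\cT$.

We bound the fibre of~$\cT$ over~$0$. At a point of this fibre, the~$\sigma_i$ give $r+1$ sections of $\cL_0|_Y$ with distinct orders of vanishing at~$P$, and likewise for $\cL_r|_Z$. Hence $\cL_0|_Y\in W^r_{d-r}(Y)$. The bundle $\cL_r|_Z$ has degree~$2r$ and $r+1$ sections on a curve of genus $r+1$, so it is~$\omega_Z$. Thus~$y$ varies in a set of dimension at most~$\rho$, and the fibre has dimension at most $\rho+(r+1)^2$. It follows that a component~$\cT'$ of~$\cT$ through~$t_0$ dominates~$B$.

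\smallskip
\emph{Step 3: locating the zeros.} Choose a morphism $\Spec A\to\cT'$, with $A=k[[\tau]]$, that sends the closed point to~$t_0$ and the generic point to a point over $B\setminus\Delta$. Let $(C,R,L)$ be the geometric generic fibre. Both~$\cL_0$ and~$\cL_r$ restrict to~$L$ on~$C$. We show that this triple has independent zeros.

Let~$s$ be a non-zero section of~$L$ whose zeros outside~$R$ are $x_1,\ldots,x_t$, with $t\le d-r$. After a finite extension of~$A$, the section and the points are defined over the fraction field. Let $\bar x_i\in X$ be the specialization of~$x_i$.

Scale~$s$ so that it extends to a section of~$\cL_0$ that is non-zero on~$X$. If this section vanished on~$Y$, its restriction to~$Z$ would be a non-zero section of $\omega_Z(-(r+1)P)$, against~\eqref{e:vanish}. So it restricts to a non-zero section~$s_Y$ of~$M$. A zero of~$s_Y$ in $Y\setminus\{P\}$ lies on a horizontal component of the divisor of~$s$, and is therefore the specialization of a zero of~$s$. The marked points specialize to $Z\setminus\{P\}$, so this zero is one of the~$\bar x_i$. Thus the~$\bar x_i$ include all the zeros of~$s_Y$ in $Y\setminus\{P\}$, and there are at least $d-2r$ of these.

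The same argument with~$\cL_r$ gives a non-zero section~$s_Z$ of~$\omega_Z$. Its zeros outside $R\cup\{P\}$ are among the~$\bar x_i$, and there are at least~$r$ of them.

Since $(d-2r)+r=d-r\ge t$, all these inequalities are equalities. So $t=d-r$, and the~$\bar x_i$ are exactly the $d-2r$ zeros of~$s_Y$ outside~$P$ and the~$r$ zeros of~$s_Z$ outside $R\cup\{P\}$. Each of the two groups is Frobenius-independent. By~(F4) the tuple~$\bar x$ is Frobenius-independent on~$X$, and by~(F1) the tuple~$x$ is Frobenius-independent on~$C$.

\smallskip
By Lemma~\ref{l:open}, a general point of~$\cT'$ gives a triple with $h^0(L)=r+1$ and independent zeros. Such triples form an open subset of the universal Brill--Noether locus over~$\cM_{g,\nu}$. This subset dominates~$\cM_{g,\nu}$, because~$\cT'$ dominates~$B$. By Theorem~\ref{t:BN}, it contains a general triple.
\end{proof}

\subsection{The count}

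A general~$g^r_d$ on a general curve means a general non-special series if $h\le0$. If $h>0$, it means the complete series of a general point of the dominating component of~$\cW^r_d$. When $\rho=0$, every~$g^r_d$ on a general curve is general in this sense.

\begin{Thm}\label{t:main}
Let~$k$ be an algebraically closed field of characteristic $p>0$. Let $g\ge0$ and $d>r\ge1$ satisfy $\rho\ge0$. Let~$\ell$ be a general~$g^r_d$ on a general curve~$C$ of genus~$g$ over~$k$. For every partition $\mu=(m_1,\ldots,m_n)$ of~$d$ into $n=d-r$ parts, the following hold.
\begin{enumerate}
\item The scheme $D_\mu(\ell)$ is finite and its points have distinct coordinates.
\item Each local ring of $D_\mu(\ell)$ is $k[z_1,\ldots,z_n]/(z_1^{q_1},\ldots,z_n^{q_n})$, where~$q_i$ is the largest power of~$p$ dividing~$m_i$.
\item The series~$\ell$ contains exactly $N(g,\mu)/(q_1\cdots q_n)$ divisors of type~$\mu$.
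\end{enumerate}
Moreover, no divisor of~$\ell$ is supported on fewer than $d-r$ points.
\end{Thm}

\begin{proof}
The series~$\ell$ is uniform for each of the finitely many~$\mu$. For $h\le0$ this is Theorem~\ref{t:nonspecial}, since~$C$ is ordinary. For $h>0$ it follows from Proposition~\ref{p:glue} with $b=d$ and Lemma~\ref{l:uniform}. This gives~(1) and~(3), and Lemma~\ref{l:tangent} gives~(2). If a divisor of~$\ell$ had fewer than $d-r$ points, we could split its multiplicities into $d-r$ parts. This would give a point of some $D_\mu(\ell)$ with two equal coordinates, against~(1).
\end{proof}

\section{Final remarks}

\subsection{Reduction from characteristic zero}

Let~$A$ be a complete discrete valuation ring of characteristic zero with residue field~$k$. Consider a smooth curve over~$A$ with a linear series whose reduction is uniform for~$\mu$. The relative contact scheme is proper, has finite special fibre, and is locally defined by~$n$ equations in a smooth $A$-scheme of relative dimension~$n$. It is therefore finite and flat over~$A$. So each solution in characteristic~$p$ is the reduction of exactly~$q(\mu)$ solutions in characteristic zero, counted with multiplicity.

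\subsection{Several primes}

The number $N(g,\mu)$ does not depend on the characteristic. Pacini and Testa observed from the formula that it is divisible by $m_1\cdots m_n$, and proposed to explain this by their method \cite[Section~4.2]{PT}. Theorem~\ref{t:main} does so whenever $\rho\ge0$: each prime accounts for exactly its own part of the product, and the cluster sizes at the different primes multiply to $m_1\cdots m_n$.

In the examples of~\cite{PT}, the quotient $N(g,\mu)/(m_1\cdots m_n)$ is the tropical count. By Theorem~\ref{t:main}, the clusters in characteristic~$p$ have the full size $m_1\cdots m_n$ if and only if every~$m_i$ is a power of~$p$. For $g=4$ and $\mu=(3,2,1)$ the quotient is~$54$, and no characteristic attains it.

\subsection{Infinitely many solutions}

The marked points also give information when~$\mu$ has more than $d-r$ parts.

\begin{Cor}
Let $g,r\ge1$, $h\ge0$ and $\rho\ge0$. Let~$\ell$ be a general~$g^r_d$ on a general curve, and let~$\mu$ have $n>d-r$ parts. Every component of $D'_\mu(\ell)$ has dimension $n-d+r$, and $D'_\mu(\ell)$ is generically smooth.
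\end{Cor}

\begin{proof}
Let~$W$ be a component of $D_\mu(\ell)$, of dimension $e\ge n-d+r$. Choose~$e$ coordinates that define a dominant map $W\to C^e$. At a general point~$x$ of~$W$, these coordinates form a general set~$R$. By Proposition~\ref{p:glue}, the divisor $\sum m_ix_i$ has at least $d-r$ points outside~$R$, so $n-e\ge d-r$. Hence $e=n-d+r$, all the coordinates are distinct, and the $d-r$ coordinates outside~$R$ are Frobenius-independent. By~\eqref{e:relations} and Lemma~\ref{l:tangent}, the tangent space of $D'_\mu(\ell)$ at~$\Phi(x)$ has dimension at most~$e$.
\end{proof}

We do not know whether, in this range, $D'_\mu(\ell)$ is smooth at \emph{every} point with distinct coordinates. Our proof of Lemma~\ref{l:poles} uses the finiteness of the set of minimal divisors, and does not answer this question.

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

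\bibitem[BL]{BL} E.~Brugall\'e and L.~L\'opez de Medrano, \emph{Inflection points of real and tropical plane curves}, arXiv:1102.2478.

\bibitem[DM]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem[EH86]{EH86} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986).

\bibitem[EH87]{EH87} D.~Eisenbud and J.~Harris, \emph{Irreducibility and monodromy of some families of linear series}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987).

\bibitem[Far]{Far} G.~Farkas, \emph{Generalized de Jonqui\`eres divisors on generic curves}, arXiv:2210.07843.

\bibitem[FL]{FL} W.~Fulton and R.~Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. \textbf{146} (1981).

\bibitem[Gie]{Gie} D.~Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. \textbf{66} (1982).

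\bibitem[GH]{GH} P.~Griffiths and J.~Harris, \emph{On the variety of special linear systems on a general algebraic curve}, Duke Math. J. \textbf{47} (1980).

\bibitem[GHM]{GHM} S.~Grushevsky, D.~Holmes and M.~M\"oller, \emph{The irreducible components of strata of curves with a differential in positive characteristic}, arXiv:2612.42758.

\bibitem[JL]{JL} D.~Jensen and Y.~Len, \emph{Tropicalization of theta characteristics, double covers, and Prym varieties}, arXiv:1606.02282.

\bibitem[LLV]{LLV} E.~Larson, H.~Larson and I.~Vogt, \emph{Global Brill--Noether theory over the Hurwitz space}, arXiv:2008.10765.

\bibitem[Mat]{Mat} A.~Mattuck, \emph{Secant bundles on symmetric products}, Amer. J. Math. \textbf{87} (1965).

\bibitem[Mi72]{Miller} L.~Miller, \emph{Curves with invertible Hasse--Witt matrix}, Math. Ann. \textbf{197} (1972).

\bibitem[Mi86]{Milne} J.~S.~Milne, \emph{Jacobian varieties}, in Arithmetic geometry (G.~Cornell and J.~Silverman, eds.), Springer, 1986.

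\bibitem[Mum]{Mum} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. \textbf{4} (1971).

\bibitem[Nee]{Nee} A.~Neeman, \emph{Weierstrass points in characteristic~$p$}, Invent. Math. \textbf{75} (1984).

\bibitem[Oss]{Oss} B.~Osserman, \emph{A simple characteristic-free proof of the Brill--Noether theorem}, Bull. Braz. Math. Soc. \textbf{45} (2014).

\bibitem[PT]{PT} M.~Pacini and D.~Testa, \emph{Complex and tropical counts via positive characteristic}, arXiv:2004.00955.

\bibitem[SZ]{SZ} C.~Schildkraut and W.~Zhao, \emph{Relating counts in different characteristics for Steiner's conic problem}, MIT SPUR final paper, 2020.

\bibitem[Ser]{Ser} E.~Sernesi, \emph{On the existence of certain families of curves}, Invent. Math. \textbf{75} (1984).

\bibitem[SV86]{SV86} K.-O.~St\"ohr and J.~F.~Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. \textbf{52} (1986).

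\bibitem[SV87]{SV87} K.-O.~St\"ohr and J.~F.~Voloch, \emph{A formula for the Cartier operator on plane algebraic curves}, J. Reine Angew. Math. \textbf{377} (1987).

\bibitem[Ung]{Ung} M.~Ungureanu, \emph{Dimension theory and degenerations of de Jonqui\`eres divisors}, arXiv:1612.03141.

\bibitem[Vai]{Vai} I.~Vainsencher, \emph{Counting divisors with prescribed singularities}, Trans. Amer. Math. Soc. \textbf{267} (1981).

\bibitem[Vog]{Vogt} I.~Vogt, \emph{Recent advances in Brill--Noether theory and the geometry of Brill--Noether curves}, arXiv:2602.03660.

\end{thebibliography}

\end{document}
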